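# One dilatation suffices: a short proof of Hartmann's theorem on tame quotient models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal Y$ be a smooth model of a variety over a tame extension of a local field, with an action of the Galois group $G$. Hartmann proved that there is a universal smooth model $\mathcal Z\to\mathcal Y/G$, and that $\mathcal Z$ is a weak Néron model if $\mathcal Y$ is. We show that $\mathcal Z$ is the dilatation of $\mathcal Y/G$ along its reduced special fibre. With this as the definition, the universal property is immediate, and smoothness follows from a short computation with Kähler differentials. The proof uses no Weil restriction, fixed-point scheme, normalization or local coordinates.

## 1. Introduction

### Setting

Let $K$ be a complete discretely valued field with valuation ring $R$ and algebraically closed residue field $k$. Let $L/K$ be a Galois extension whose degree $n$ is invertible in $k$. Write $G$ for its Galois group and $R'$ for the valuation ring of $L$.

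We follow the conventions of [H].

- A *variety* is a geometrically integral, separated scheme of finite type over a field.
- A *model* of a $K$-variety $X$ is an integral $R$-scheme of finite type with generic fibre $X$. It is flat, but need not be separated.
- A *weak Néron model* is a smooth separated model $\mathcal Z$ such that $\mathcal Z(R)\to X(K)$ is bijective.
- A $G$-action on a scheme is *good* if the scheme is covered by $G$-stable affine open subsets.

Throughout, $X$ is a smooth $K$-variety of dimension $d$, and $\mathcal Y$ is a smooth $R'$-model of $X_L$ with a good $G$-action extending the Galois action on $X_L$. We put $\mathcal X=\mathcal Y/G$. This is a model of $X$, usually singular.

### Previously known results

The main theorem of [H] is the following.

**Theorem (Hartmann [H, Theorem 3.1]).** *There are a smooth model $\mathcal Z$ of $X$ and a separated $R$-morphism $\Phi\colon\mathcal Z\to\mathcal X$ such that $\mathcal Z(R)\to\mathcal X(R)$ is bijective and every dominant $R$-morphism from a smooth integral $R$-scheme to $\mathcal X$ factors uniquely through $\Phi$. The pair $(\mathcal Z,\Phi)$ is unique up to unique isomorphism. If $\mathcal Y$ is a weak Néron model of $X_L$, then $\mathcal Z$ is a weak Néron model of $X$.*

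Hartmann defines $\mathcal Z$ as the fixed locus $(\operatorname{Res}_{R'/R}\mathcal Y)^G$ in a Weil restriction, following Edixhoven's work on Néron models of abelian varieties [E]. Her proof uses:

1. representability of Weil restrictions and of fixed loci, with a further gluing argument because $\mathcal Y$ need not be quasi-projective;
2. smoothness of Weil restrictions and Edixhoven's theorem on the smoothness of tame fixed loci;
3. a functorial construction of $\Phi$, and valuative arguments for its separatedness and for the bijection on sections;
4. the identification of $\mathcal Y$ with the normalization of $\mathcal X_{R'}$, to obtain the universal property.

The later treatments known to me use the same construction. Pagano [P, Proposition 2.7] gives a short proof of the last assertion of the theorem. It assumes that the Weil restriction exists, quotes both smoothness theorems in item 2, and does not treat $\Phi$ or its universal property. Fantini and Turchetti [FT] develop the construction for formal models. I know of no other proof of the full theorem.

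### What is new

Let $\pi$ be a uniformizer of $R$. Let $\mathcal I=\sqrt{\pi\mathcal O_{\mathcal X}}$ be the ideal of the reduced special fibre of $\mathcal X$. We define

$$
\Phi\colon\ \mathcal Z=\operatorname{Spec}_{\mathcal X}\mathcal O_{\mathcal X}[\mathcal I/\pi]\longrightarrow\mathcal X ,
\tag{1}
$$

where $\mathcal O_{\mathcal X}[\mathcal I/\pi]$ is the subalgebra of $\mathcal O_{\mathcal X}[1/\pi]$ generated by $\pi^{-1}\mathcal I$.

**Theorem 1.** *The morphism (1) has the following properties.*

**(a)** *$\Phi$ is affine, and $\mathcal Z$ is a model of $X$. If $\mathcal V$ is a flat $R$-scheme with reduced special fibre, then every $R$-morphism $\mathcal V\to\mathcal X$ factors uniquely through $\Phi$.*

**(b)** *$\mathcal Z$ is smooth over $R$.*

**(c)** *If $\mathcal Y$ is a weak Néron model of $X_L$, then $\mathcal Z$ is a weak Néron model of $X$.*

Theorem 1 contains Hartmann's theorem. Affine morphisms are separated, and smooth $R$-schemes are flat with reduced special fibre. The bijection $\mathcal Z(R)\to\mathcal X(R)$ is the case $\mathcal V=\operatorname{Spec}R$.

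For uniqueness, let $(\mathcal Z_1,\Phi_1)$ be any pair as in her theorem. The two universal properties give $\mathcal X$-morphisms $\mathcal Z\to\mathcal Z_1$ and $\mathcal Z_1\to\mathcal Z$. The first shows that $\Phi_1$ is dominant. Both composites are then identities, by uniqueness of factorizations. In particular, (1) is the model that Hartmann constructs.

The construction (1) is a Néron dilatation, and part (a) is an instance of the usual universal property of dilatations [BLR, §3.2]. The new points are that this single dilatation is Hartmann's model, and that its smoothness has a direct proof. None of items 1–4 is used or reproved. The statement also gains a little: $\Phi$ is affine, and the universal property needs no smoothness, integrality or dominance.

Section 3 contains the whole proof. Section 4 is a supplement that recovers Hartmann's description of the special fibre.

## 2. Standard facts used

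**(F1) Tame extensions** [La, II, §5]. We may choose $\pi$ so that $\pi=t^n$ for a uniformizer $t$ of $R'$. Then $R'=\bigoplus_{i=0}^{n-1}Rt^i$, and $g(t)=\chi(g)t$ for an isomorphism $\chi\colon G\to\mu_n(R)$.

The idempotents $\frac1n\sum_g\chi(g)^{-i}g$ therefore split every $R[G]$-module $N$ into eigenspaces:

$$
N=\bigoplus_{i=0}^{n-1}N_i,\qquad N_i=\{v\in N: gv=\chi(g)^iv\ \text{ for all } g\in G\}.
$$

**(F2) Quotients** [SGA1, V, §1]. The quotient $\mathcal X$ is covered by the affine open sets $\operatorname{Spec}A^G$, where $\operatorname{Spec}A$ runs over the $G$-stable affine open subsets of $\mathcal Y$. It is a model of $X$, and it is separated if $\mathcal Y$ is.

**(F3) Fibre dimension** [Li, Proposition 4.4.16]. Let $B\supset R$ be a domain of finite type over $R$. Then every irreducible component of $\operatorname{Spec}B/\pi B$ has dimension $\dim B[1/\pi]$.

**(F4) Jacobian criterion** [BLR, §2.2, Proposition 15, and §2.4, Proposition 8]. A flat $R$-scheme of finite type whose nonempty fibres have pure dimension $d$ is smooth if its sheaf of relative differentials is locally free of rank $d$.

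## 3. Proof of Theorem 1

### (a) The universal property

By construction, $\Phi$ is affine, of finite type, and an isomorphism on generic fibres, and $\mathcal Z$ is integral. So $\mathcal Z$ is a model of $X$.

Unique local factorizations glue, so we may assume that $\mathcal V\to\mathcal X$ is given by a map of $R$-algebras $\psi\colon C\to D$. Put $I=\sqrt{\pi C}$. Since $D/\pi D$ is reduced, $\psi(I)\subset\pi D$. Since $D$ is flat, $D\subset D[1/\pi]$. Hence the map $C[1/\pi]\to D[1/\pi]$ induced by $\psi$ sends $C[I/\pi]$ into $D$. This is the only extension of $\psi$ to $C[I/\pi]$, because $\pi$ is a nonzerodivisor in $D$.

### (b) Smoothness

Let $\operatorname{Spec}A\subset\mathcal Y$ be a nonempty $G$-stable affine open subset. Over $\operatorname{Spec}A_0\subset\mathcal X$, the scheme $\mathcal Z$ is the spectrum of

$$
B=A_0[M]\subset A_0[1/\pi],\qquad\text{where } M=\pi^{-1}\sqrt{\pi A_0}.
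$$

Its generic fibre is a nonempty open subset of $X$, so it is smooth of dimension $d$. By (F3) and (F4), it suffices to show that $\Omega_{B/R}$ is a projective $B$-module. Its rank is then $d$, since $B$ is a domain.

*Step 1: computing $M$.* The ring $A/tA$ is smooth over $k$, hence reduced, so $\sqrt{\pi A}=tA$. Since $\pi A\cap A_0=\pi A_0$, we get $\sqrt{\pi A_0}=tA\cap A_0=tA_{n-1}$. Dividing by $t$ gives

$$
A_{n-1}=t^{n-1}M. \tag{2}
$$

For $0\le i\le n-1$ we have $t^{n-1-i}A_i\subset A_{n-1}$, and so $A_i\subset t^iM$. In particular $A_0\subset M$. It follows that

$$
B=R[M]\qquad\text{and}\qquad A\ \subset\ B':=\bigoplus_{i=0}^{n-1}t^iB\ \subset\ A[1/\pi]. \tag{3}
$$

The sum is direct because its terms lie in different eigenspaces. Thus $B'=R'\otimes_RB$.

*Step 2: differentiating.* The inclusion $A\subset B'$ induces a map

$$
\theta\colon\ P:=B'\otimes_A\Omega_{A/R'}\longrightarrow\Omega_{B'/R'}=\bigoplus_{i=0}^{n-1}t^i\otimes\Omega_{B/R}.
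$$

The group $G$ acts $B$-linearly on both sides by $g(b\,da)=g(b)\,d(ga)$, and $\theta$ is equivariant. The displayed sum is the eigenspace decomposition of the target.

Since $A$ is smooth over $R'$, the module $P$ is projective over $B'$. As $B'$ is free over $B$, it is also projective over $B$. In particular it has no $\pi$-torsion. By (3), $\theta$ becomes an isomorphism after inverting $\pi$. Hence $\theta$ is injective.

Its component

$$
\theta_{n-1}\colon P_{n-1}\longrightarrow t^{n-1}\otimes\Omega_{B/R}
$$

is also surjective. Indeed, by (3) the elements $dm$ with $m\in M$ generate $\Omega_{B/R}$. By (2), $t^{n-1}m$ lies in $A_{n-1}$, and

$$
\theta\bigl(1\otimes d(t^{n-1}m)\bigr)=t^{n-1}\otimes dm .
$$

Thus $\Omega_{B/R}\cong P_{n-1}$. This is a direct summand of the projective $B$-module $P$, so it is projective.

### (c) The weak Néron property

Suppose that $\mathcal Y$ is a weak Néron model. Then $\mathcal X$ is separated by (F2), and so is $\mathcal Z$, because $\Phi$ is affine. Hence $\mathcal Z(R)\to X(K)$ is injective.

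Let $x\in X(K)$. The point $x_L$ extends to some $y\in\mathcal Y(R')$. Since $R'$ is local, $y$ factors through a $G$-stable affine open subset $\operatorname{Spec}A$. On $A_0$, the map $y^*\colon A\to R'$ is evaluation at $x$, so it takes values in $K\cap R'=R$. Thus $x$ extends to a point of $\mathcal X(R)$, which lifts to $\mathcal Z(R)$ by (a). This completes the proof of Theorem 1. $\qquad\blacksquare$

**Example.** Take $n=2$ and $A=R'[x]$, with $G$ acting by $(t,x)\mapsto(-t,-x)$, as in [H, Example 2.7]. Then $A_0=R[tx,x^2]$ is singular, and $\sqrt{\pi A_0}=(\pi,tx,x^2)$. Dividing these generators by $\pi=t^2$ gives $B=R[x/t]$, so $\mathcal Z$ is an affine line.

**Remark.** The isomorphism $\Omega_{B/R}\cong P_{n-1}$ is the cotangent counterpart of the known description of tangent vectors to $(\operatorname{Res}_{R'/R}\mathcal Y)^G$ as invariant tangent vectors to $\mathcal Y$; see [P, §2.5]. Here it comes directly from (2), and smoothness is deduced from it.

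## 4. Supplement: the special fibre

This section is not needed for Theorem 1. It shows that the same description gives the key lemma behind the applications in [H].

Let $F=(\mathcal Y_k)^G$ be the fixed subscheme of the special fibre. It equals $\mathcal Y^G$ when $n>1$. The inclusions $A\subset B'$ in (3) glue to an equivariant morphism $\mathcal Z_{R'}\to\mathcal Y$. Since $G$ acts trivially on $B'/tB'=B/\pi B$, this induces a morphism $b\colon\mathcal Z_k\to F$.

Hartmann proves that the fibres of $b$ are affine spaces [H, Lemma 4.1]. The bundle form below appears in [P, §2.4], where it is credited to Halle and Nicaise. The substitution $x_j=t^{\ell_j}z_j$ in our proof is the untwisting substitution of Denef and Loeser [DL]; see also [Y, §4].

**Proposition 2.** *Every point $y\in F$ has an open neighbourhood $W\subset F$ such that $b^{-1}(W)\cong\mathbb A^r_W$ over $W$, for some $r\ge0$.*

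*Proof.* Let $\operatorname{Spec}A$ be a $G$-stable affine neighbourhood of $y$. We may shrink it at will, by inverting $\prod_g g(f)$ for $f\in A$ not vanishing at $y$.

The differentials of eigenvectors generate $\Omega_{A/R'}$. After shrinking, there are therefore $x_j\in A_{\ell_j}$, with $1\le j\le d$ and $0\le\ell_j<n$, whose differentials form a basis. Then $A$ is étale over $R'[x_1,\dots,x_d]$. Number the $x_j$ so that $\ell_j>0$ exactly when $j\le r$, and put

$$
W=\operatorname{Spec}A/(t,x_1,\dots,x_r).
$$

The functions $t,x_1,\dots,x_r$ vanish on $F$, so $F\cap\operatorname{Spec}A=W^G$. The scheme $W$ is étale over $\operatorname{Spec}k[x_{r+1},\dots,x_d]$, on which $G$ acts trivially. The diagonal of an étale morphism is an open immersion, so $W^G$ is an open subscheme of $W$. Shrinking again, we may assume that $W=W^G$.

Now put

$$
C=A\otimes_{R'[x_1,\dots,x_d]}R'[z_1,\dots,z_d],\qquad x_j\mapsto t^{\ell_j}z_j .
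$$

This ring is étale over $R'[z_1,\dots,z_d]$, so it has no $\pi$-torsion, and $C[1/\pi]=A[1/\pi]$. It is therefore the subring of $A[1/\pi]$ generated by $A$ and the invariant elements $z_j=x_j/t^{\ell_j}\in M$. In particular, $C$ is a $G$-stable subring of $B'$.

We have $C/tC=\mathcal O(W)[z_1,\dots,z_r]$, and $G$ acts trivially on this ring. Hence $C_i=tC_{i-1}$ for $0<i<n$. By (2),

$$
t^{n-1}M=A_{n-1}\subset C_{n-1}=t^{n-1}C_0 .
$$

So $M\subset C$, and therefore $C=B'$. We conclude that $b^{-1}(W)=\operatorname{Spec}B'/tB'=\mathbb A^r_W$. $\qquad\blacksquare$

Two further results of [H] follow at once.

- By Theorem 1 and Hensel's lemma, $\mathcal X(R)\neq\emptyset$ if and only if $\mathcal Z_k\neq\emptyset$, that is, if and only if $F\neq\emptyset$ [H, Corollary 4.4].
- If $\mathcal Y$ is a weak Néron model, the motivic Serre invariant of $X$ is the class of $\mathcal Z_k$ modulo $\mathbb L-1$, where $\mathbb L=[\mathbb A^1_k]$. By Proposition 2 it equals the class of $F$ [H, Theorem 5.2].
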